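\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lev}{L^1_{\mathrm{ev}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Inverting the Formation Map for Clifford QCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that Clifford quantum cellular automata (QCAs) on a metric space, modulo circuits and separated automorphisms, are classified by a Witt group of formations in the Pedersen--Weibel category. The proof writes down the inverse map: a pair of Lagrangians goes to any QCA that carries the first to the second. It covers all metric spaces and all qudit dimensions $d$, and its only input beyond matrix algebra is Hall's marriage theorem. For even $d$ the formations must be taken on alternating forms, as the original argument tacitly assumes. We show by example that, for every even $d$, the statement is false without this convention.
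\end{abstract}

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a lattice spin system that moves each operator a bounded distance. The basic problem is to determine which QCAs remain once circuits and shifts are discarded~\cite{GNVW,FH,HFH}. For \emph{Clifford} QCAs this is a question about symplectic matrices over $\ZZ_d$. Haah~\cite{Haah} answered it for translation-invariant systems of prime qudits, using algebraic $L$-theory. Yang~\cite{Yang} removed both restrictions by working in the category $\CC_\Lambda(\CA)$ of Pedersen and Weibel~\cite{PW}, where $\Lambda$ is a metric space and $\CA$ consists of the finitely generated free $\ZZ_d$-modules. His main theorem identifies the classification group $K(\Lambda,\ZZ_d)$ with the Witt group $L^1(\CC_\Lambda(\CA),-1)$ of skew-symmetric formations.

This paper gives an elementary proof. Specifically, we show that for every $\Lambda$ and every $d\ge2$ the formation map is an isomorphism
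\[
\Phi\colon K(\Lambda,\ZZ_d)\xrightarrow{\ \cong\ }\Lev(\CC_\Lambda(\CA),-1),
\]
where the subscript means that the forms are even, that is, alternating. For odd $d$ every skew-symmetric form is alternating, so this is Yang's statement verbatim. For even $d$ the subscript is a necessary correction. The surjectivity argument in~\cite{Yang} uses that a form with a Lagrangian is hyperbolic, which is true exactly for alternating forms. If all skew-symmetric forms are admitted, as the definition in~\cite{Yang} literally says, then the theorem fails for every even $d$ (Proposition~\ref{prop:counter}).

The proof in~\cite{Yang}, which is the only earlier one we know, analyzes the kernel of $\Phi$. It quotes Ranicki's structure theorem for formations in the zero class~\cite[Theorem~2.3]{R73}. To dispose of circuits, it also quotes Klingenberg's theorem on symplectic groups over local rings~\cite{Kl} and the equivalence of two definitions of the odd $L$-groups. We need none of these. We show that QCAs act transitively on Lagrangians, that the stabilizer of a Lagrangian is trivial in $K(\Lambda,\ZZ_d)$, and that circuits are products of elements of such stabilizers. An orbit--stabilizer argument then produces the inverse $\Psi$ of $\Phi$. The dictionary between automorphisms and pairs of Lagrangians is classical for rings~\cite{Wall,R73}, and the map $\Phi$ is Yang's. Our contribution is the short direct verification over an arbitrary metric space, together with the counterexamples.

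The paper is arranged as follows. Section~2 describes the Pedersen--Weibel category by matrices. Section~3 treats Clifford QCAs, and Section~4 treats formations. Section~5 builds the two maps and proves the theorem, and Section~6 comments on the argument. Appendix~A contains the counterexamples and is not used in the proof. The diagram shows where each ingredient enters.
\[
\begin{tikzcd}[column sep=11em]
\text{Clifford QCAs}
\arrow[r, shift left=1ex, "{\Phi\ \text{(Lemma \ref{lem:circuit})}}"]
& \text{Even formations}
\arrow[l, shift left=1ex, "{\Psi\ \text{(Lemmas \ref{lem:conj}, \ref{lem:stab}, \ref{lem:trans})}}"]
\end{tikzcd}
\]

\section{The Pedersen--Weibel Category}

Fix a metric space $\Lambda$ and an integer $d\ge2$, and write $\CC=\CC_\Lambda(\CA)$. After choosing a basis at each site, this category has the following description.

\begin{defn}[Pedersen--Weibel~\cite{PW}]
An object of $\CC$ is a free $\ZZ_d$-module with a basis. Each basis vector is placed at a site of $\Lambda$, and each bounded set contains only finitely many basis vectors. A morphism is a matrix of finite \emph{range}: for some $r$, all entries between basis vectors more than $r$ apart vanish. The dual $L^*$ is a second copy of $L$, and the dual of a morphism is its transpose.
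\end{defn}

We order each basis linearly, in any way. The diagonal and the strictly upper triangular part of an endomorphism are then morphisms, because deleting entries does not increase the range.

We use the marriage theorem in its locally finite form (\cite{Hall}; see~\cite[Appendix~H]{CSC}). \emph{Suppose that every vertex of a bipartite graph has finite degree, and that every finite set $U$ of vertices on either one of the two sides has at least $|U|$ neighbors. Then the graph has a perfect matching.} Obtaining bounded bijections from it is a standard device in coarse geometry; see for instance~\cite{Whyte}.

\begin{lem}\label{lem:half}
If $F\oplus F\cong G\oplus G$ in $\CC$, then $F\cong G$.
\end{lem}
\begin{proof}
Let $\phi$ be an isomorphism, and let $r$ bound the ranges of $\phi$ and $\phi^{-1}$. Join a basis vector of $F$ to a basis vector of $G$ when they are at most $r$ apart. All degrees are finite. If $U$ is a finite set on one side and $V$ is its set of neighbors, then $\phi$ or $\phi^{-1}$ embeds $(\ZZ_d^U)^2$ in $(\ZZ_d^V)^2$, so $|U|\le|V|$. Hence there is a perfect matching. Its permutation matrix is an isomorphism $F\to G$ of range at most $r$.
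\end{proof}

\section{Clifford QCAs}

The definitions in this section are those of~\cite[Section~3]{Yang}. For an object $L$, let $H(L)$ be $L\oplus L^*$ with the \emph{hyperbolic} form $J=\smat01{-1}0$. We identify $H(L)\oplus H(L')$ with $H(L\oplus L')$ site by site. An \emph{isometry} is an isomorphism in $\CC$ that preserves the forms.

\begin{defn}
A \emph{Clifford QCA} is an isometry $\alpha\colon H(L)\to H(L)$. It is \emph{separated} if it preserves both $L$ and $L^*$. It is a \emph{single-layer circuit} if it is block diagonal for some partition of $\Lambda$ into sets of uniformly bounded diameter. A \emph{circuit} is a finite product of single-layer circuits.
\end{defn}

\begin{defn}
The abelian group $K(\Lambda,\ZZ_d)$ has a generator $[\alpha]$ for each Clifford QCA $\alpha$. The relations are $[\beta\alpha]=[\alpha]+[\beta]$, $[\alpha\oplus\beta]=[\alpha]+[\beta]$, and $[\alpha]=0$ when $\alpha$ is separated or a circuit.
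\end{defn}

For an isomorphism $A$ and a symmetric morphism $S$, we have isometries
\[
h(A)=\mat A00{(A^{T})^{-1}},\qquad u(S)=\mat1S01,\qquad u(S)^T=\mat10S1 .
\]
For automorphisms $A$ of $L$, the QCA $h(A)$ is separated, and
\begin{equation}\label{eq:rules}
u(S)u(S')=u(S+S'),\qquad h(A)u(S)h(A)^{-1}=u(ASA^T).
\end{equation}

\begin{lem}\label{lem:conj}
If $f\colon H(L)\to H(L')$ is an isometry and $\alpha$ is a Clifford QCA on $H(L)$, then $[f\alpha f^{-1}]=[\alpha]$.
\end{lem}
\begin{proof}
The Clifford QCA $\smat0{f^{-1}}f0$ on $H(L)\oplus H(L')$ conjugates $\alpha\oplus1$ to $1\oplus f\alpha f^{-1}$.
\end{proof}

The next lemma appears in~\cite[Section~5.1]{Yang}; see~\cite{HFH,Haah} for the translation-invariant case. We keep the reduction to $u(S)$. In place of a decomposition into gates we use one matrix identity, a variant of the usual commutator relations among elementary symplectic matrices.

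\begin{lem}\label{lem:stab}
If a Clifford QCA $\alpha$ on $H(L)$ maps $L$ isomorphically onto $L$, then $[\alpha]=0$.
\end{lem}
\begin{proof}
After multiplying by $h(\alpha|_L)^{-1}$, we may assume that $\alpha$ is the identity on $L$. Then $\alpha^TJ\alpha=J$ forces $\alpha=u(S)$ with $S$ symmetric. Write $S=\Delta+N+N^T$, with $\Delta$ diagonal and $N$ strictly upper triangular. On $L\oplus L$,
\[
\mat S000=\mat1N01\mat\Delta110\mat1N01^{T}-\mat0110 .
\]
By~\eqref{eq:rules}, $u(S)\oplus1$ is therefore a product of separated QCAs and the two QCAs $u\smat\Delta110$ and $u\smat0{-1}{-1}0$. These two have range zero, so they are single-layer circuits.
\end{proof}

\begin{lem}\label{lem:circuit}
A single-layer circuit $\alpha$ on $H(L)$ is a product of three Clifford QCAs, each of which maps $L$ onto $L$ or $L^*$ onto $L^*$.
\end{lem}
\begin{proof}
Write $\alpha=\smat ABCD$; since $\alpha$ is an isometry, $A^TC$ is symmetric. We first find a symmetric $S$ for which $A+SC$ is invertible, by a familiar stable range argument.

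Each block of the partition gives a finite matrix, and every block diagonal matrix has finite range. So it is enough to treat one block. Invertibility over $\ZZ_d$ is tested modulo the primes dividing $d$, and $S$ may be prescribed independently modulo each of them. So we may work over a field. Replacing $\alpha$ by $h(U)\alpha h(V)$ and $S$ by $USU^T$ turns $A$ into $UAV$ and $A+SC$ into $U(A+SC)V$. So we may assume $A=\smat1000$. In this block form the symmetry of $A^TC$ gives $C_{12}=0$, and then the injectivity of $\alpha$ makes $C_{22}$ invertible. With $S=\smat0001$, the matrix $A+SC=\smat10{C_{21}}{C_{22}}$ is invertible.

Now return to $\CC$ and put $A'=A+SC$. The first block column of $u(S)\alpha$ is $\binom{A'}{C}$. As $A'^TC$ is symmetric, so is $S'=CA'^{-1}$. The QCA $\beta=u(-S')^Tu(S)\alpha$ has first block column $\binom{A'}{0}$, and $\alpha=u(-S)\,u(S')^T\beta$ is the required factorization.
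\end{proof}

\section{Additive \texorpdfstring{$L$}{L}-theory}

We recall the language of forms and formations~\cite{R80,R89}.

\begin{defn}
A \emph{form} on an object $M$ is an isomorphism $\psi\colon M\to M^*$ with $\psi^T=-\psi$. It is \emph{even} if its diagonal vanishes, or equivalently if $x^T\psi x=0$ for all $x\in M$. A \emph{Lagrangian} is a morphism $i\colon F\to M$, taken up to isomorphism of its source, such that
\[
0\to F\xrightarrow{\ i\ }M\xrightarrow{\ i^T\psi\ }F^*\to0
\]
is split exact in $\CC$. A \emph{formation} $(M;F,G)$ is a form with an ordered pair of Lagrangians.
\end{defn}

\begin{defn}
The abelian group $L^1(\CC,-1)$ is generated by the formations, subject to
\begin{itemize}
\item[(F1)] $[M;F,G]=[M';fF,fG]$ for every isometry $f\colon M\to M'$;
\item[(F2)] $[M\oplus M';F\oplus F',G\oplus G']=[M;F,G]+[M';F',G']$;
\item[(F3)] $[M;F,G]+[M;G,E]=[M;F,E]$;
\item[(F4)] $[H(L);L,L^*]=0$.
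\end{itemize}
The group $\Lev(\CC,-1)$ is defined in the same way, using only even forms.
\end{defn}

In the presence of (F2), imposing (F1) and (F4) is the same as passing to stable isomorphism classes. Thus $L^1(\CC,-1)$ is the group of~\cite[Section~4.3]{Yang}. For odd $d$ all forms are even, and the two groups coincide.

Part (a) below is the standard normal form for a Lagrangian~\cite{R89}. Part (b) needs in addition that two Lagrangians are isomorphic as objects, a point left implicit in~\cite{Yang}.

\begin{lem}\label{lem:trans}
Let $F$ and $G$ be Lagrangians of an even form $(M,\psi)$.
\begin{itemize}
\item[(a)] The inclusion $i\colon F\to M$ extends to an isometry $H(F)\to M$.
\item[(b)] Some isometry $\alpha\colon M\to M$ satisfies $\alpha F=G$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Choose a splitting $j\colon F^*\to M$, so that $i^T\psi j=1$ and $(i\ \ j)$ is an isomorphism. The matrix $j^T\psi j$ is skew-symmetric with zero diagonal. Hence it equals $N-N^T$, where $N$ is its strictly upper triangular part. The splitting $j'=j+iN$ satisfies $j'^T\psi j'=(N-N^T)+N^T-N=0$, so $(i\ \ j')$ is an isometry.

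(b) By (a) there are isometries $f\colon H(F)\to M$ and $g\colon H(G)\to M$ extending the inclusions. In particular $F\oplus F\cong G\oplus G$, and Lemma~\ref{lem:half} gives an isomorphism $e\colon F\to G$. Take $\alpha=g\,h(e)f^{-1}$.
\end{proof}

\section{Classification of Clifford QCAs}

\subsection{From QCAs to formations}

\begin{lem}\label{lem:Phi}
The rule $\Phi[\alpha]=[H(L);L,\alpha L]$, for $\alpha$ a Clifford QCA on $H(L)$, defines a homomorphism $\Phi\colon K(\Lambda,\ZZ_d)\to\Lev(\CC,-1)$.
\end{lem}
\begin{proof}
Abbreviate $[H(L);F,G]$ to $[F,G]$. For any Lagrangian $F$, relations (F3) and (F1) give
\[
[L,F]+[F,\alpha F]=[L,\alpha F]=[L,\alpha L]+[\alpha L,\alpha F]=[L,\alpha L]+[L,F].
\]
So $[L,\alpha L]=[F,\alpha F]$ for every $F$. It follows that
\[
[L,\beta\alpha L]=[L,\alpha L]+[\alpha L,\beta\alpha L]=[L,\alpha L]+[L,\beta L].
\]
It also follows that the rule kills every QCA that fixes some Lagrangian $F$, since $[F,F]=0$ by (F3). Hence it kills separated QCAs and, by Lemma~\ref{lem:circuit}, circuits. It respects direct sums by (F2).
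\end{proof}

\subsection{From formations to QCAs}

Let $M$ be an even form that has a Lagrangian, and let $\alpha\colon M\to M$ be an isometry. By Lemma~\ref{lem:trans}(a) there is an isometry $f$ from a hyperbolic form to $M$. We set $[\alpha]=[f^{-1}\alpha f]\in K(\Lambda,\ZZ_d)$. By Lemma~\ref{lem:conj}, this class does not depend on $f$ or its source. It is therefore invariant under conjugation by isometries, and additive under composition and direct sum.

\begin{lem}\label{lem:Psi}
The rule $\Psi[M;F,G]=[\alpha]$, for any isometry $\alpha$ of $M$ with $\alpha F=G$, defines a homomorphism $\Psi\colon\Lev(\CC,-1)\to K(\Lambda,\ZZ_d)$.
\end{lem}
\begin{proof}
Such an $\alpha$ exists by Lemma~\ref{lem:trans}(b). If $\beta$ is another, then $\beta^{-1}\alpha$ fixes $F$. Computing its class with an isometry $H(F)\to M$ that extends the inclusion, we get $[\beta^{-1}\alpha]=0$ from Lemma~\ref{lem:stab}. So $[\alpha]=[\beta]$.

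Relations (F1), (F2) and (F3) are respected because $[\alpha]$ is invariant under conjugation, additive under direct sum, and additive under composition, respectively. For (F4) take $\alpha=J$, which sends $L$ to $L^*$ and is a circuit of range zero.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{thm:main}
For every metric space $\Lambda$ and every $d\ge2$, the maps $\Phi$ and $\Psi$ are mutually inverse:
\[
K(\Lambda,\ZZ_d)\cong\Lev(\CC_\Lambda(\CA),-1).
\]
For odd $d$ the right side is $L^1(\CC_\Lambda(\CA),-1)$.
\end{thm}
\begin{proof}
By definition, $\Psi\Phi[\alpha]=\Psi[H(L);L,\alpha L]=[\alpha]$. Conversely, write an even formation as $(M;F,\alpha F)$, and let $f\colon H(F)\to M$ be an isometry extending the inclusion. By (F1),
\[
\Phi\Psi[M;F,\alpha F]=[H(F);F,f^{-1}\alpha fF]=[M;F,\alpha F].\qedhere
\]
\end{proof}

\begin{rmk}
The formulas for Euclidean spaces and open cones in~\cite[Section~5.2]{Yang} come from combining this isomorphism with Ranicki's computations~\cite{R92}. For odd $d$ that step is unchanged. For even $d$ the group to be computed is $\Lev$, and we do not carry out the computation here.
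\end{rmk}

\section{Discussion}

Each feature of the setting is used in a single place. The coefficient ring matters through its finiteness, in Lemmas~\ref{lem:half} and~\ref{lem:circuit}. The uniform bound on the gates of a circuit is used in Lemma~\ref{lem:circuit}. Evenness is used in Lemma~\ref{lem:trans}(a). Nothing is assumed about the growth or dimension of $\Lambda$, or about the number of qudits on a site.

Evenness also has a physical meaning. The commutation form of Pauli operators is always alternating, while forms that are not even arise for Majorana operators~\cite[Appendix~A]{GS}. The second example below is Kitaev's Majorana chain~\cite{Kit}. It defines a class in $L^1$ that no qubit Clifford QCA realizes.

\appendix
\section{Forms That Are Not Even}

The map considered in~\cite{Yang} is the composite of $\Phi$ with the natural map $\Lev(\CC,-1)\to L^1(\CC,-1)$.

\begin{prop}\label{prop:counter}
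The map $K(\Lambda,\ZZ_d)\to L^1(\CC_\Lambda(\CA),-1)$ is not surjective in either of these cases:
\begin{itemize}
\item[(a)] $4$ divides $d$, and $\Lambda$ is a point;
\item[(b)] $d\equiv2\pmod4$, and $\Lambda=\ZZ$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to find a nonzero function $\nu$ on formations that respects (F1)--(F3) and vanishes on all even formations. We use the classical characteristic vector of a form. Write $\langle x,y\rangle=x^T\psi y$. Skew-symmetry gives $\langle x,x\rangle=\frac d2\,\ell(x)$ for an additive function $\ell\colon M\to\ZZ_2$, and $\ell$ vanishes on every Lagrangian.

(a) Let $v\in M/2M$ be the vector with $\langle x,v\rangle\equiv\ell(x)\pmod2$ for all $x$. Modulo $2$ it is orthogonal to each Lagrangian $F$, so it lifts to some $v_F\in F$. Put
\[
\nu(M;F,G)=\langle v_F,v_G\rangle\bmod4 .
\]
Two choices of $v_F$ differ by $2x$ with $x\in F$, and $\langle x,v_G\rangle\equiv\ell(x)=0\pmod2$. The same holds for $v_G$. So $\nu$ is well defined, and it respects (F1) and (F2). Expanding $\langle v_G-v_F,v_E-v_F\rangle\equiv0\pmod4$ gives (F3). For even forms $v=0$, so $\nu=0$.

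Now take $M=\ZZ_d^2$ with $\psi=\smat01{-1}{d/2}$. The vectors $e_1$ and $e_1+2e_2$ span Lagrangians $F$ and $G$, and $v=e_1\bmod2$. Hence $\nu=\langle e_1,e_1+2e_2\rangle=2$, which is nonzero modulo $4$.

(b) First let $d=2$. Morphisms also act on vectors of infinite support. Among such vectors there is a unique $v$ with $\langle x,v\rangle=\ell(x)$ for all finitely supported $x$. For a Lagrangian $i\colon F\to M$ we have $i^T\psi v=0$, so split exactness gives $v=iw$ for some $w$, possibly of infinite support. Cutting $w$ off at the origin yields a vector $v_F$ in the image of $i$ that equals $v$ far to the right and vanishes far to the left. Then $v_F-v_G$ has finite support, and we put
\[
\nu(M;F,G)=\ell(v_F-v_G).
\]
Any two vectors with the stated properties of $v_F$ differ by a finitely supported element of $F$, on which $\ell$ vanishes. So $\nu$ is well defined, and it respects (F1) and (F2). It respects (F3) because $\ell$ is additive, and it vanishes on even formations because there $\ell=0$.

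Now let $M$ have basis vectors $\gamma_{2n},\gamma_{2n+1}$ at each site $n$, with $\psi=1$. The vectors $\gamma_{2n}+\gamma_{2n+1}$ span a Lagrangian $F$, and the vectors $\gamma_{2n+1}+\gamma_{2n+2}$ span a Lagrangian $G$. Here $v=\sum_j\gamma_j$, and we may take $v_F=\sum_{j\ge0}\gamma_j$ and $v_G=\sum_{j\ge1}\gamma_j$. Hence $\nu=\ell(\gamma_0)=1$.

For general $d\equiv2\pmod4$, apply $\nu$ after reducing modulo $2$. The example lifts to $\ZZ_d=\ZZ_2\times\ZZ_{d/2}$: on the second factor use $(H(L);L,L)$, with $L$ of rank one at each site.
\end{proof}

In case (a) every Clifford QCA is a circuit, so $K(\Lambda,\ZZ_d)=0$ and the two groups are not even abstractly isomorphic.

\end{document}
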